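\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\High}{\mathsf{High}}
\newcommand{\HI}{\mathsf{HI}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\KR}{\mathsf{KR}}
\newcommand{\WME}{\mathsf{WME}}
\newcommand{\WSE}{\mathsf{WSE}}
\newcommand{\WKE}{\mathsf{WKE}}
\newcommand{\NLG}{\mathsf{NLG}}
\newcommand{\NPT}{\mathsf{NPT}}
\newcommand{\NCT}{\mathsf{NCT}}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{The allowed cuts of the extended Cicho\'n diagram\\ in computability theory}
\author{Claude}
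\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brendle, Brooke-Taylor, Ng and Nies considered twelve highness properties of oracles that are analogous to cardinal characteristics. For the seven that come from Cicho\'n's diagram, the list of possible combinations was completed by Kjos-Hanssen, Stephan and Terwijn, and by Liu. We determine the possible combinations of all twelve: there are exactly 24. In particular, we prove the conjecture of Brendle et al.\ on weakly Kurtz engulfing oracles and answer their question on bi-immunity. The main tool is a notion of forcing whose conditions are computable measures.
\end{abstract}

\section{Introduction}

A diagram of implications can be complete in two senses. The weaker one is that no arrow is missing. The stronger one is that every combination of properties which respects the displayed relations actually occurs. Cicho\'n's diagram, with its two ternary relations, is complete in the stronger sense: each assignment of $\aleph_1$ and $\aleph_2$ that respects it holds in some model of ZFC (Ref.~\cite{BJ}, Sections 7.5 and 7.6).

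Cardinal characteristics have counterparts among the highness properties of Turing oracles. For example, $\mathrm{non}(\mathcal N)$ is the least size of a non-null set of reals. The matching property of an oracle $A$, called being weakly Schnorr engulfing, is that the computable reals form a Schnorr null set relative to $A$. Models of ZFC are replaced by oracles, so that completeness becomes a problem of building oracles with prescribed strengths and weaknesses.

Following Rupprecht~\cite{Rup}, Brendle, Brooke-Taylor, Ng and Nies~\cite{BBNN} described the analog of Cicho\'n's diagram, which has seven nodes. They realized six of its nine nontrivial allowed cuts. Kjos-Hanssen, Stephan and Terwijn~\cite{KST} realized two more, one of them by a theorem of Khan and Miller~\cite{KM}, and Liu~\cite{LiuDNR} realized the last. For other developments of the analogy see Refs.~\cite{GKT,MN,OT}.

Brendle et al.\ also studied five further properties, arising from closed null sets, the dual of the Specker--Eda number, splitting and reaping. Here they left three problems. They conjectured that being weakly Kurtz engulfing cannot be characterized by the other properties. They asked whether a weakly Schnorr engulfing degree can fail to be bi-immune. They also asked whether every $r$-cohesive set computes a Schnorr random. Liu~\cite{LiuSR} answered the last question in the negative. To our knowledge the first two problems have remained open.

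We show that the whole diagram of twelve properties is complete in the stronger sense (Theorem~\ref{thm:main}). This settles both problems, together with every other question about Boolean combinations of these properties. The oracles from the works just cited are among our starting points. Most of the new work concerns oracles that are low for weak 1-genericity, where the three combinations in the original diagram split into ten.

\section{Highness properties and the extended diagram}

We write $\lambda$ for the uniform measure on $2^\omega$, and $2^n$ for the set of binary strings of length $n$ when a set is meant. The cylinder of a string $t$ is $[t]$. For $S\subseteq 2^n$ we let $[S]=\bigcup_{t\in S}[t]$, and for a tree $T$ we let $[T]$ be its set of paths. Finite sets and clopen sets are given by canonical indices. General references are Refs.~\cite{DH,Nies}.

\subsection{The twelve properties}

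Let $D$ be an infinite computable set and $g$ a total computable function. A \emph{$(D,g)$-trace} is a computable sequence of finite sets $(\sigma(n))_{n\in D}$ with $|\sigma(n)|\le g(n)$. It \emph{traces} $f$ if $f(n)\in\sigma(n)$ for almost all $n\in D$. An oracle $A$ is \emph{partially traceable} if there is $g$ such that each $f\le_T A$ is traced by a $(D,g)$-trace for some $D$. (Ref.~\cite{BBNN}, Section 5.2, allows $D$ to be c.e. This makes no difference, since one can pass to an infinite computable subset.) If one can always take $D=\omega$, then $A$ is \emph{computably traceable}, and in this case one can take $g(n)=n$ by Ref.~\cite{TZ}.

The following table lists the classes, with an analogous cardinal for each. All are closed upward under $\le_T$. The first seven form the original diagram.

\begin{center}
\begin{tabular}{lll}
Class & Property of the oracle $A$ & Cardinal\\ \hline
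$\High$ & high & $\mathfrak b$\\
$\HI$ & of hyperimmune degree & $\mathfrak d$\\
$\SR$ & computes a Schnorr random & $\mathrm{cov}(\mathcal N)$\\
$\WME$ & weakly meager engulfing & $\mathrm{non}(\mathcal M)$\\
$\WSE$ & weakly Schnorr engulfing & $\mathrm{non}(\mathcal N)$\\
$\NLG$ & not low for weak 1-genericity & $\mathrm{cof}(\mathcal M)$\\
$\NCT$ & not computably traceable & $\mathrm{cof}(\mathcal N)$\\ \hline
$\KR$ & computes a Kurtz random & $\mathrm{cov}(\mathcal E)$\\
$\WKE$ & weakly Kurtz engulfing & $\mathrm{non}(\mathcal E)$\\
$\NPT$ & not partially traceable & $\mathfrak d(\in^*_p)$\\
$\Coh$ & computes an $r$-cohesive set & $\mathfrak s$\\
$\BI$ & computes a bi-immune set & $\mathfrak r$
\end{tabular}
\end{center}

An infinite set is \emph{$r$-cohesive} if no computable set splits it into two infinite parts. A set is \emph{bi-immune} if its characteristic function is not constant on any infinite computable (equivalently, c.e.) set.

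We use the engulfing properties in the following forms. By a \emph{test} we mean a sequence $(E_m)$ of clopen sets with $\lambda E_m\le 2^{-m}$.
\begin{itemize}
\item $A\notin\WME$ iff every $f\le_T A$ agrees infinitely often with some computable function (Rupprecht; see Ref.~\cite{BBNN}, Section 4.1).
\item $A\in\WSE$ iff $A$ computes a test $(E_m)$ such that each computable real is in \emph{infinitely many} $E_m$ (Ref.~\cite{Rup}, Proposition 3). No computable test does this.
\item $A\in\WKE$ means that there are uniformly $A$-computable tests $(G^i_m)_m$, $i\in\omega$, such that $\bigcup_i\bigcap_m G^i_m$ contains every computable real. Equivalently, $A$ computes a test $(E_m)$ such that each computable real is in \emph{almost all} $E_m$. For one direction let $E_m=\bigcup_{i\le m}G^i_{2m+1}$, and for the other let $G^i_m=E_{i+m}$.
\end{itemize}
In the last two items we may require $\lambda E_m\le4^{-m}$, by passing to $E_{2m+1}\cup E_{2m+2}$.

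\subsection{Implications}

Fig.~\ref{fig} shows the known containments. In addition there are two ternary relations:
\begin{equation}\label{eq:ternary}
\KR=\HI\cup\SR,\qquad \NLG=\HI\cup\WME .
\end{equation}

\begin{figure}[htbp]
\[
\xymatrix{
 & \SR\ar[r]\ar[dr] & \WME\ar[r] & \NLG\ar[r]\ar[d] & \BI\\
\High\ar[ur]\ar[d] & \WKE\ar[ur]\ar[dr] & \KR\ar[ur] & \NPT\ar[d] & \\
\Coh\ar[ur]\ar[r] & \HI\ar[ur]\ar[r] & \WSE\ar[r] & \NCT &
}
\]
\caption{The extended diagram. An arrow denotes containment.}\label{fig}
\end{figure}

None of these relations is new. The arrows leaving $\WKE$ hold by the descriptions above and because closed null sets are nowhere dense. The others are collected in Ref.~\cite{BBNN}, Sections 4 and 5. In particular, the second equation in \eqref{eq:ternary} rests on work of Stephan and Yu~\cite{SY}, and $\NLG\subseteq\BI$ on work of Jockusch~\cite{J69} and of Jockusch and Lewis~\cite{JL}.

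We identify a cut of the diagram with its upper part. Thus an \emph{allowed cut} is a set $R$ of nodes such that
\begin{itemize}
\item every arrow that starts in $R$ ends in $R$;
\item if $\KR\in R$, then $\HI\in R$ or $\SR\in R$;
\item if $\NLG\in R$, then $\HI\in R$ or $\WME\in R$.
\end{itemize}
We include the empty set and the set of all nodes.

\begin{theorem}\label{thm:main}
The following are equivalent for a set $R$ of nodes of Fig.~\ref{fig}.
\begin{itemize}
\item[(i)] Some oracle belongs to all the classes in $R$ and to none of the others.
\item[(ii)] $R$ is an allowed cut.
\end{itemize}
There are exactly 24 such sets.
\end{theorem}

The implication (i) $\Rightarrow$ (ii) restates the known relations. We prove the converse and count the cuts in Subsection~\ref{ss:list}.

\section{Forcing with diffuse measures}\label{s:forcing}

In this section we show that $\NPT$ and $\WSE$ are independent within $\NCT\setminus\BI$. The most delicate case is an oracle in $\NPT$ but in neither $\WSE$ nor $\BI$. To defeat partial traces, our trees must be wide at almost every level. To stay outside $\WSE$, we need a measure over which to average. To stay outside $\BI$, we must be able to pass to a null subtree. We therefore let the measure be part of the condition, and demand that it spread out, but at no prescribed rate.

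\subsection{Conditions}

All measures are Borel probability measures on $2^\omega$. For a measure $\mu$ let $T_\mu=\{t:\mu[t]>0\}$ and $[\mu]=[T_\mu]$. We write $\mu(\cdot\mid t)$ for $\mu$ conditioned on $[t]$. Call $\mu$ \emph{effective} if the reals $\mu[t]$ are uniformly computable and $T_\mu$ is computable. Let
\[
\delta_n(\mu)=\max\{\mu[S]: S\subseteq 2^n,\ |S|\le n\}.
\]
Let $a_0=0$, $a_{n+1}=a_n+n+1$ and $I_n=[a_n,a_{n+1})$.

\begin{definition}
Let $\mu$ be effective and let $D$ be an infinite computable set.
\begin{itemize}
\item $\mu$ is \emph{diffuse on $D$} if there is a computable function $N$ on the positive rationals, called a \emph{modulus}, such that $\delta_n(\mu)\le\varepsilon$ for all $n\in D$ with $n\ge N(\varepsilon)$.
\item A string of length $a_n$ is \emph{full} in $T_\mu$ if all its extensions of length $a_{n+1}$ are in $T_\mu$. We call $\mu$ \emph{rich} if every string in $T_\mu$ has a full extension.
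\end{itemize}
For $i,j\in\{0,1\}$ let $\PP_{ij}$ consist of the effective measures that are diffuse on some $D$, where we require $D=\omega$ if $i=1$, and require richness if $j=1$. We say that $\nu$ \emph{extends} $\mu$ if $[\nu]\subseteq[\mu]$.
\end{definition}

Each $\PP_{ij}$ contains $\lambda$. Full strings are borrowed from Miller's infinitely often equal forcing~\cite{Miller}; compare Rupprecht's oracle in $\WSE\setminus\NLG$ (Ref.~\cite{Rup}, Theorem 19).

A sequence $(E_m)$ of clopen sets is \emph{thick} for $\mu$ if
\[
\liminf_m\mu(E_m\cap[t])>0\quad\text{for every }t\in T_\mu .
\]
A \emph{reweighting} of an effective $\mu$ is a computable measure $\nu$, given together with a clopen set $K$ and a rational $c\ge1$, such that
\[
c^{-1}\mu(Y\cap K)\le\nu(Y)\le c\,\mu(Y\cap K)\quad\text{for all Borel }Y.
\]
An example is $\mu(\cdot\mid t)$ for $t\in T_\mu$. For a reweighting we have $[\nu]=[\mu]\cap K$, so $\nu$ is effective. If $\mu$ is diffuse on $D$ then so is $\nu$, and a modulus can be found uniformly. Every string in $T_\nu$ has an extension $s\in T_\mu$ with $[s]\subseteq K$. Hence $\nu$ is rich if $\mu$ is, and sequences that are thick for $\mu$ are thick for $\nu$. Finally, a reweighting of $\nu$ is a reweighting of $\mu$.

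\subsection{Fusion}

Suppose we want to move the mass of $\mu$ into $E_m$, separately above each string of some length $c$. This may increase $\delta_n$ greatly on a long stretch of levels after $c$. The remedy is to move different portions of the mass at different lengths, so that each level sees damage to only one portion. The idea is a measure version of the way branches take turns in fusion arguments for splitting trees; see Spinas~\cite{Spinas}.

\begin{lemma}\label{lem:step}
Let $\mu$ be diffuse on $D$, and let $(E_m)$ be a computable sequence that is thick for $\mu$. Uniformly in these data and in $\ell,k\in\omega$, one can find $m\ge k$ and a reweighting $\nu$ of $\mu$ such that
\begin{itemize}
\item[(a)] $[\nu]\subseteq E_m$;
\item[(b)] $\nu[t]=\mu[t]$ whenever $|t|\le\ell$;
\item[(c)] $\delta_n(\nu)\le\delta_n(\mu)+2^{-k}$ for all $n\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
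Let $M=2^{k+1}$ and let $N$ be the modulus of $\mu$. Positive rationals $p_0,\dots,p_{M-1}$ determine lengths
\[
c_0=\ell,\qquad c_{r+1}=\max\{c_r+1,\,N(p_r/M)\}.
\]
Search for such rationals and for $m\ge k$ with
\begin{equation}\label{eq:search}
\mu(E_m\mid t)>p_r\quad\text{for all }r<M\text{ and all }t\in T_\mu\cap 2^{c_r}.
\end{equation}
This is a $\Sigma^0_1$ condition. It can be met because $c_r$ depends only on $p_0,\dots,p_{r-1}$. Indeed, choose each $p_r$ in turn below the finitely many positive numbers $\liminf_m\mu(E_m\mid t)$, $t\in T_\mu\cap2^{c_r}$, and then take $m$ large.

Define
\[
\nu_r(Y)=\sum_{t\in T_\mu\cap2^{c_r}}\frac{\mu(Y\cap E_m\cap[t])}{\mu(E_m\mid t)},
\qquad \nu=\frac1M\sum_{r<M}\nu_r .
\]
The measure $\nu_r$ agrees with $\mu$ on cylinders of length at most $c_r$. By \eqref{eq:search},
\[
\mu(Y\cap E_m)\le\nu_r(Y)\le\mu(Y\cap E_m)/p_r .
\]
So $\nu$ is a reweighting with $K=E_m$, and (a) and (b) hold.

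For (c), let $n\in D$ and $S\subseteq2^n$ with $|S|\le n$. If $n\le c_r$, then $\nu_r[S]=\mu[S]\le\delta_n(\mu)$. If $n\ge c_{r+1}$, then $\nu_r[S]\le\delta_n(\mu)/p_r\le1/M$. At most one $r$ satisfies $c_r<n<c_{r+1}$, and it contributes at most $1/M$ to $\nu[S]$. Hence $\nu[S]\le\delta_n(\mu)+2/M$.
\end{proof}

Fix $i,j$ and $\mu\in\PP_{ij}$. A \emph{fusion sequence} is a computable sequence of measures $\mu=\mu_0,\mu_1,\dots$ and lengths $0=\ell_0<\ell_1<\cdots$ such that:
\begin{itemize}
\item[(F1)] $\mu_{k+1}$ is a reweighting of $\mu_k$ that agrees with it on cylinders of length at most $\ell_{k+1}$;
\item[(F2)] if $j=1$, then each string of length $\ell_k$ in $T_{\mu_k}$ has a full extension in $T_{\mu_k}$ of some length $a_n$ with $a_{n+1}\le\ell_{k+1}$.
\end{itemize}
Given $\mu_k$ and $\ell_k$, we can compute a bound beyond which every choice of $\ell_{k+1}$ satisfies (F2). The \emph{limit} of the sequence is the measure $\nu$ with $\nu[t]=\mu_k[t]$ for $|t|\le\ell_{k+1}$. By (F1) it is effective and $[\nu]\subseteq[\mu_k]$ for all $k$. By (F2) it is rich if $j=1$. So only diffuseness has to be checked to see that $\nu\in\PP_{ij}$.

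\begin{lemma}\label{lem:fusion}
Let $\mu\in\PP_{ij}$. Let $(E^k_m)$ be a computable array of clopen sets such that $(E^k_m)_m$ is thick for $\mu$ for each $k$. Then there are an extension $\nu\in\PP_{ij}$ of $\mu$ and a computable function $m(k)\ge k$ with $[\nu]\subseteq\bigcap_kE^k_{m(k)}$.
\end{lemma}

\begin{proof}
Let $\mu$ be diffuse on $D$, with $D=\omega$ if $i=1$. Given $\mu_k$ and $\ell_k$, choose $\ell_{k+1}>\ell_k$ as in (F2). Apply Lemma~\ref{lem:step} to $\mu_k$, $(E^k_m)_m$, $\ell_{k+1}$ and $k$ to obtain $m(k)$ and $\mu_{k+1}$. The limit $\nu$ satisfies the required inclusion. For each $n$ we have $\delta_n(\nu)=\delta_n(\mu_r)$ for all large $r$. So by (c),
\[
\delta_n(\nu)\le\delta_n(\mu_k)+2^{-k+1}\quad\text{for all }k\text{ and all }n\in D.
\]
The $\mu_k$ have uniformly computable moduli, so $\nu$ is diffuse on $D$.
\end{proof}

We call a Turing functional \emph{total} if it is total on every oracle.

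\begin{lemma}\label{lem:dense}
Let $\mu\in\PP_{ij}$.
\begin{itemize}
\item[(a)] If $(U_k)$ is uniformly $\Sigma^0_1$ and each $U_k$ is dense in $[\mu]$, then $[\nu]\subseteq\bigcap_kU_k$ for some extension $\nu\in\PP_{ij}$.
\item[(b)] For each functional $\Phi$ there is an extension $\nu\in\PP_{ij}$ such that either $\Phi^X$ is partial for all $X\in[\nu]$, or $\Phi$ agrees on $[\nu]$ with a total functional.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $E^k_m$ be the clopen part of $U_k$ enumerated by stage $m$. Each $t\in T_\mu$ has an extension $s\in T_\mu$ with $[s]\subseteq E^k_m$ for all large $m$. Thus Lemma~\ref{lem:fusion} applies.

(b) Let $U_k=\{X:\Phi^X(k)\mathord\downarrow\}$. If some $U_k$ misses $[\mu]\cap[t]$ for some $t\in T_\mu$, let $\nu=\mu(\cdot\mid t)$. Otherwise take $\nu$ from (a). The total functional runs $\Phi$ until either it halts or the oracle is seen to leave $T_\nu$, and outputs $0$ in the latter case.
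\end{proof}

\subsection{Avoiding Schnorr null sets}

The next lemma is an effective Fubini argument. Averaging over oracles is used for the same purpose in Refs.~\cite{KST,LiuDNR}.

\begin{lemma}\label{lem:average}
Let $\mu$ be effective. Let $\Psi$ be a total functional such that $\Psi^X(m)$ is always a clopen set with $\lambda\Psi^X(m)\le4^{-m}$. Then there is a computable real $x$ such that $\mu\{X:x\in\Psi^X(m)\}<2^{-m+1}$ for almost all $m$.
\end{lemma}

\begin{proof}
By compactness, $\{(X,x):x\in\Psi^X(m)\}$ is a clopen set computable from $m$. Hence $w_m(x)=\mu\{X:x\in\Psi^X(m)\}$ depends on a computably bounded number of bits of $x$, and its values are uniformly computable. So we can compute clopen sets $F_m$ with $w_m>2^{-m}$ on $F_m$ and $w_m<2^{-m+1}$ off $F_m$. Since $\int w_m\,d\lambda\le4^{-m}$, we have $\lambda F_m\le2^{-m}$. Thus $(F_m)$ is a computable test, and some computable $x$ lies in only finitely many $F_m$.
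\end{proof}

\begin{lemma}\label{lem:avoid}
Let $\mu\in\PP_{i0}$ and let $\Psi$ be as in Lemma~\ref{lem:average}. There are an extension $\nu\in\PP_{i0}$, a computable real $x$ and a number $m_0$ such that $x\notin\Psi^X(m)$ for all $X\in[\nu]$ and $m\ge m_0$.
\end{lemma}

\begin{proof}
Take $x$ from Lemma~\ref{lem:average}, and $m_0\ge3$ such that the inequality there holds for $m\ge m_0$. Let
\[
C=\{X:\forall m\ge m_0\ x\notin\Psi^X(m)\}.
\]
Then $C$ is closed, $\mu C>1/2$, and the reals $\mu(C\cap[t])$ are uniformly computable. We have to prune $C$ to obtain a computable tree.

Let $\theta_n=8^{-n}/4$. Computably label each string $t$ as \emph{accepted} or \emph{rejected}, so that $\mu(C\cap[t])>\theta_{|t|}$ if $t$ is accepted and $\mu(C\cap[t])<2\theta_{|t|}$ if it is rejected. The empty string is accepted. Let $T$ be the tree of strings all of whose initial segments are accepted. Then $T\subseteq T_\mu$, and $[T]\subseteq C$ since $C$ is closed.

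Let $t\in T$ have length $n$, and let $r\ge0$. The part of $C\cap[t]$ covered by rejected strings of length greater than $n+r$ has measure at most
\[
\sum_{q>r}2^q\cdot2\theta_{n+q}=\tfrac23\,4^{-r}\theta_n .
\]
Taking $r=0$ gives $\mu([T]\cap[t])>\theta_n/3$. For general $r$, we see that $\mu([T]\cap[t])$ is within $4^{-r}$ of the sum of $\mu(C\cap[s])$ over the extensions $s\in T$ of $t$ of length $n+r$. So these reals are uniformly computable. Let $\nu$ be $\mu$ conditioned on $[T]$. Then $T_\nu=T$ and $\nu$ is effective. Also $\nu\le12\mu$, so $\nu$ is diffuse wherever $\mu$ is.
\end{proof}

\subsection{Four oracles that compute no bi-immune set}

\begin{theorem}\label{thm:four}
For all $i,j\in\{0,1\}$ there is an oracle $G_{ij}\in\NCT\setminus\BI$ such that
\[
G_{ij}\in\NPT\iff i=1,\qquad G_{ij}\in\WSE\iff j=1 .
\]
\end{theorem}

\begin{proof}
We describe countably many requirements. For each one we show that any $\mu\in\PP_{ij}$ has an extension $\nu$ such that all members of $[\nu]$ meet it. We then treat the requirements in turn, and by compactness take $G=G_{ij}$ in the intersection of the supports. By Lemma~\ref{lem:dense}(b) we may arrange that every $f\le_T G$ is of the form $\Psi^G$ for a total $\Psi$. So only total functionals need be considered.

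\emph{$G\notin\BI$.} Let $\Psi$ be $\{0,1\}$-valued and let $E_m=\{X:\Psi^X(m)=0\}$. If $(E_m)$ is thick for $\mu$, apply Lemma~\ref{lem:fusion} with $E^k_m=E_m$. For $X\in[\nu]$, the function $\Psi^X$ is then $0$ on the infinite c.e.\ set $\{m(k):k\in\omega\}$.

Otherwise fix $t\in T_\mu$ with $\liminf_m\mu(E_m\cap[t])=0$. Compute $n_0<n_1<\cdots$ with $\mu(E_{n_r}\cap[t])<2^{-r}$. The complements of the $E_{n_r}$ form a thick sequence for $\mu(\cdot\mid t)$. Now Lemma~\ref{lem:fusion} makes $\Psi^X$ equal to $1$ on an infinite c.e.\ set.

\emph{$G\in\NCT$, and $G\in\NPT$ if $i=1$.} Let $D'$ be an infinite computable set, cofinite if $i=0$. Let $(S_n)_{n\in D'}$ be computable with $S_n\subseteq2^n$ and $|S_n|\le n$. The set on which $\mu$ is diffuse meets $D'$ infinitely often, so the closed set $\bigcap_{n\in D'}[S_n]$ is $\mu$-null. Hence it misses $[t]$ for some $t\in T_\mu$. By passing to $\mu(\cdot\mid t)$ we keep $G$ out of it.

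Taking $D'$ cofinite, we see that $n\mapsto G\res n$ is not traced on $\omega$ with bound $n$. So $G\in\NCT$. Now let $i=1$, and let $g$ be computable and without loss of generality strictly increasing. Suppose a $(D,g)$-trace $\sigma$ traces $n\mapsto G\res g(n)$. After we delete finitely many elements of $D$, the sets $D'=g(D)$ and $S_{g(n)}=\sigma(n)\cap2^{g(n)}$ contradict the previous paragraph. So $G\in\NPT$.

\emph{$G\notin\NPT$ if $i=0$.} Let $\Psi$ be total and let $\mu$ be diffuse on $D$. We build a fusion sequence. Given $\mu_k$ and $\ell_k$, choose $\ell_{k+1}>\ell_k$ in $D$ so large that (F2) holds and $\delta_{\ell_{k+1}}(\mu_k)\le2^{-k}$. Let $d_k=2^{\ell_{k+1}}$. For each $t\in T_{\mu_k}$ of length $\ell_{k+1}$, find an extension $t^*\in T_{\mu_k}$ that decides $\Psi^X(d_k)$. Define the reweighting
\[
\mu_{k+1}=\sum_t\mu_k[t]\cdot\mu_k(\cdot\mid t^*).
\]
The limit $\nu$ has $\delta_{\ell_{k+1}}(\nu)\le2^{-k}$, so it is diffuse on $\{\ell_{k+1}:k\in\omega\}$ and belongs to $\PP_{0j}$. For $X\in[\nu]$, the value $\Psi^X(d_k)$ is among the at most $d_k$ values found at step $k$. Hence $G$ is partially traceable with bound $g(n)=n$.

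\emph{$G\in\WSE$ if $j=1$.} Let $x$ be a computable real and let $k\in\omega$. There is a full string in $T_\mu$ of some length $a_n$ with $n\ge k$. Extend it to $s\in T_\mu$ that agrees with $x$ on $I_n$, and pass to $\mu(\cdot\mid s)$. In this way every computable real lies in infinitely many of the sets $\{x:x\res I_n=G\res I_n\}$. These sets form a $G$-computable test.

\emph{$G\notin\WSE$ if $j=0$.} This is ensured by Lemma~\ref{lem:avoid}.
\end{proof}

\section{Allowed cuts of the extended diagram}

We first show how to give an oracle one more property without giving it certain others. Then we go through the cuts.

\subsection{Adding hyperimmunity or weak Schnorr engulfing}

The following proof uses ground model interpretations of names, as in the preservation arguments of Ref.~\cite{BJ}, Chapter 6.

\begin{theorem}\label{thm:add}
For each $A\notin\HI$ there are oracles $A^{\mathrm c},A^{\mathrm e}\ge_T A$ such that
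\begin{itemize}
\item[(a)] $A^{\mathrm c}\in\HI\setminus\Coh$ and $A^{\mathrm e}\in\WSE\setminus\HI$;
\item[(b)] if $A\notin\SR$, then $A^{\mathrm c},A^{\mathrm e}\notin\SR$;
\item[(c)] if $A\notin\WKE$, then $A^{\mathrm c},A^{\mathrm e}\notin\WKE$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $A^{\mathrm c}=A\oplus G$, where $G$ is sufficiently Cohen generic. Then $A^{\mathrm c}\in\HI$. Let $A^{\mathrm e}=A\oplus H$, where $H$ is sufficiently generic for $\PP_{11}$ relativized to $A$. As in Theorem~\ref{thm:four}, $H\in\WSE$. By the relativized Lemma~\ref{lem:dense}(b) and compactness, every function computable in $A^{\mathrm e}$ is bounded by an $A$-computable function. So $A^{\mathrm e}\notin\HI$.

For the remaining claims we treat both forcings at once. A condition determines an $A$-computable tree $T$ without dead ends; for a Cohen condition this is the tree of strings comparable with it. Let $\Phi$ be a functional. If some set $\{X:\Phi^{A\oplus X}(n)\mathord\downarrow\}$ is not dense in $[T]$, then an extension of the condition makes $\Phi$ partial. Otherwise, by finite extensions we find paths $X_t\in[T]\cap[t]$, uniformly $A$-computable in $t\in T$, such that $f_t=\Phi^{A\oplus X_t}$ is total.

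Suppose that $(W_k)$ is a uniformly $\Sigma^0_1$ sequence in Baire space and that each $W_k$ contains all the $f_t$. Let $U_k$ be the set of $X$ such that $\Phi^{A\oplus X}$ extends a string enumerated into $W_k$. These sets are uniformly $\Sigma^0_1(A)$. They contain all the $X_t$, so they are dense in $[T]$. We can therefore put the generic real into $\bigcap_kU_k$. For Cohen forcing this holds of any sufficiently generic member of $[T]$, and for $\PP_{11}$ we use the relativized Lemma~\ref{lem:dense}(a). Thus the output of $\Phi$, if total, lies in $\bigcap_kW_k$. It remains to choose the $W_k$ in each case.

\emph{Avoiding $\Coh$.} We may assume that the outputs of $\Phi$ are strictly increasing. Since $A\notin\HI$, there is a computable $h$ with $h(n)>f_t(n)$ for all $t\in T$ with $|t|\le n$. Let $b_0=0$ and $b_{r+1}=h(b_r)$. If $b_r\ge|t|$, then $b_r\le f_t(b_r)<b_{r+1}$. So the computable set $Z=\bigcup_r[b_{2r},b_{2r+1})$ splits the range of each $f_t$. Let $W_k$ consist of the functions that take values above $k$ both in $Z$ and outside $Z$. No member of $\bigcap_kW_k$ has $r$-cohesive range. This completes (a), and shows that neither oracle is high.

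\emph{Avoiding $\SR$.} We may assume that $\Phi$ is $\{0,1\}$-valued. If $A\notin\SR$, then no $f_t$ is Martin-L\"of random, so we can let $(W_k)$ be given by a universal Martin-L\"of test. Thus neither oracle computes a Martin-L\"of random. Every Schnorr random that is not high is Martin-L\"of random~\cite{NST}, so (b) follows.

\emph{Avoiding $\WKE$.} We may assume that the total outputs of $\Phi$ are tests, say $f_t=(E^t_m)_m$. The tests $(E^t_{r+m})_m$, for $t\in T$ and $r\in\omega$, are uniformly $A$-computable. If $A\notin\WKE$, there is therefore a computable $x$ such that, for each $t$, we have $x\notin E^t_m$ for infinitely many $m$. Let $W_k$ consist of the $f$ such that $f(m)$ codes a clopen set omitting $x$ for some $m\ge k$. This gives (c).
\end{proof}

\subsection{Adding a bi-immune set}

It is well known that Silver forcing has the Sacks property and adds a splitting real. We need the effective version of this fact.

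\begin{proposition}\label{prop:silver}
For each $A$ there is $A^{\mathrm s}\ge_TA$ in $\BI$ which belongs to each of $\HI$, $\WME$, $\WSE$, $\NPT$ and $\NCT$ only if $A$ does.
\end{proposition}

\begin{proof}
Conditions are $A$-computable $\{0,1\}$-valued functions $p$ with coinfinite $A$-computable domain, ordered by extension. Let $A^{\mathrm s}=A\oplus B$ for a sufficiently generic $B$. Given $p$ and an infinite computable set, take $n$ in that set above some number outside $\operatorname{dom}p$. We can extend $p$ so as to give $B(0)+\dots+B(n)$ either parity. So the sequence of these parities is bi-immune.

We claim that for each $f\le_TA^{\mathrm s}$ there is an $A$-computable sequence of finite sets $\tau(n)$ with $|\tau(n)|\le2^n$ and $f(n)\in\tau(n)$. Fix $\Phi$ and $p$. We may assume that no finite extension of $p$ forces $\Phi^{A\oplus B}$ to diverge on some input. We build finite extensions $p=p_0\subseteq p_1\subseteq\cdots$ and reserve positions $u_0<u_1<\cdots$. At stage $n$, go through the $2^n$ assignments of bits to $u_0,\dots,u_{n-1}$. For each one, extend the current function finitely, outside the reserved positions, so that together with the assignment it determines a halting computation $\Phi^{A\oplus B}(n)$. Let $p_{n+1}$ be the result and $\tau(n)$ the set of values found. Let $u_n$ be the least unreserved number outside $\operatorname{dom}p_{n+1}$. Then $\bigcup_np_n$ is a condition that forces $\Phi^{A\oplus B}(n)\in\tau(n)$ for all $n$. This proves the claim.

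The statement for $\HI$ is immediate. A $(D,g)$-trace for $\tau$ yields a $(D,2^ng(n))$-trace for $f$, which deals with $\NPT$ and $\NCT$. Suppose $f=(E_m)$ is a test with $\lambda E_m\le4^{-m}$. Then the unions of those clopen sets in $\tau(m)$ that have measure at most $4^{-m}$ form an $A$-computable test that contains $(E_m)$ termwise. This deals with $\WSE$.

Finally suppose $A\notin\WME$ and $f\le_TA^{\mathrm s}$. Partition $\omega$ into consecutive intervals $J_n$ of length $2^n$, and apply the claim to $n\mapsto f\res J_n$. Define $e\le_TA$ by copying, at the $r$-th point of $J_n$, the $r$-th member of $\tau(n)$ (with value $0$ if this makes no sense). Then $e$ agrees with $f$ somewhere in every $J_n$. Since $A\notin\WME$, some computable $h$ satisfies $h\res J_n=e\res J_n$ for infinitely many $n$. So $h$ agrees with $f$ infinitely often.
\end{proof}

\subsection{The list of cuts}\label{ss:list}

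We use the following known oracles.
\begin{itemize}
\item $A_1\in(\SR\cap\WKE)\setminus\HI$. Any set of hyperimmune-free PA degree will do (Ref.~\cite{BBNN}, Sections 4.2 and 5.1).
\item $A_2\in\SR\setminus\WSE$. Any Schnorr random of hyperimmune-free degree will do (Ref.~\cite{Rup}, Corollary 27).
\item $A_3\in\WKE\setminus\KR$. This is the oracle obtained in the proof of Ref.~\cite{KST}, Theorem 9, from the theorem of Khan and Miller~\cite{KM}.
\item $A_4\in\WME\setminus(\SR\cup\WSE)$, by Ref.~\cite{LiuDNR}, Theorem 2.4.
\item $A_5\in\Coh\setminus\SR$, by Ref.~\cite{LiuSR}, Theorem 2.9.
\item $A_6\in\Coh\setminus\High$, by Jockusch and Stephan~\cite{JS}.
\end{itemize}
By Fig.~\ref{fig}, each of $A_1,\dots,A_4$ is in $\WME\setminus\HI$. Liu's two preprints are used only for the four cuts below that involve $A_4$ or $A_5$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be an allowed cut. There are four cases.
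\begin{enumerate}
\item \emph{$\High\in R$.} Then $R$ contains all nodes, and $\emptyset'$ realizes it.

\item \emph{$\HI\in R$ and $\High\notin R$.} Then $R$ contains $\KR$, $\WSE$, $\NLG$, $\BI$, $\NPT$ and $\NCT$. If $\WME\notin R$, it contains nothing else. This cut is realized by a noncomputable low c.e.\ set (Ref.~\cite{BBNN}, Section 4.2). If $\WME\in R$, there are six possibilities:
\begin{center}
\begin{tabular}{c|ccc}
 & $\WKE\notin R$ & $\WKE\in R,\ \Coh\notin R$ & $\Coh\in R$\\ \hline
$\SR\in R$ & $A_2^{\mathrm c}$ & $A_1^{\mathrm c}$ & $A_6\oplus Y$\\
$\SR\notin R$ & $A_4^{\mathrm c}$ & $A_3^{\mathrm c}$ & $A_5$
\end{tabular}
\end{center}
The first two columns are correct by Theorem~\ref{thm:add}. In the third, $Y$ is a Martin-L\"of random with $(A_6\oplus Y)'\equiv_TA_6'$, given by the relativized low basis theorem. Note that $A_5$ is not high because it is not in $\SR$.

\item \emph{$\HI\notin R$ and $\WME\in R$.} Then $R$ contains $\NLG$, $\BI$, $\NPT$ and $\NCT$, and omits $\High$ and $\Coh$. It contains $\KR$ iff it contains $\SR$. There are six possibilities, and for the middle column we use Theorem~\ref{thm:add}:
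\begin{center}
\begin{tabular}{c|ccc}
 & $\WSE\notin R$ & $\WSE\in R,\ \WKE\notin R$ & $\WKE\in R$\\ \hline
$\SR\in R$ & $A_2$ & $A_2^{\mathrm e}$ & $A_1$\\
$\SR\notin R$ & $A_4$ & $A_4^{\mathrm e}$ & $A_3$
\end{tabular}
\end{center}

\item \emph{$\HI\notin R$ and $\WME\notin R$.} Then $\NLG\notin R$, so $R\subseteq\{\WSE,\NPT,\NCT,\BI\}$. There are ten possibilities:
\begin{center}
\begin{tabular}{l|cc}
$R\setminus\{\BI\}$ & $\BI\notin R$ & $\BI\in R$\\ \hline
$\emptyset$ & $\emptyset$ & $\emptyset^{\mathrm s}$\\
$\{\NCT\}$ & $G_{00}$ & $G_{00}^{\mathrm s}$\\
$\{\NCT,\WSE\}$ & $G_{01}$ & $G_{01}^{\mathrm s}$\\
$\{\NCT,\NPT\}$ & $G_{10}$ & $G_{10}^{\mathrm s}$\\
$\{\NCT,\NPT,\WSE\}$ & $G_{11}$ & $G_{11}^{\mathrm s}$
\end{tabular}
\end{center}
The oracles $G_{ij}$ of Theorem~\ref{thm:four} are outside $\BI$, and hence outside $\NLG=\HI\cup\WME$. The last column is then correct by Proposition~\ref{prop:silver}.
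\end{enumerate}
So every allowed cut is realized, and there are $1+7+6+10=24$ of them.
\end{proof}

Part (a) of the following corollary proves the conjecture in Ref.~\cite{BBNN}, Section 5.1. Part (b) answers the question at the end of Section 5.3 there. Part (c) shows that the class introduced at the end of Section 5.2 there differs from both its neighbours.

\begin{corollary}
\leavevmode
\begin{itemize}
\item[(a)] $\WKE$ is not a Boolean combination of the other eleven classes. Some oracle of hyperimmune-free degree is weakly meager engulfing and weakly Schnorr engulfing, but not weakly Kurtz engulfing.
\item[(b)] Some weakly Schnorr engulfing oracle computes no bi-immune set.
\item[(c)] Both containments $\NLG\subseteq\NPT\subseteq\NCT$ are proper, even among the oracles outside $\WSE\cup\BI$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), the cuts of $A_1$ and $A_2^{\mathrm e}$ differ only at $\WKE$. For (b) take $G_{01}$. For (c) take $G_{10}$ and $G_{00}$.
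\end{proof}

\section{Further consequences}

\subsection{Evasion and prediction}

A \emph{computable predictor} consists of an infinite computable set $D$ and uniformly computable maps $\pi_n\colon\omega^n\to\omega$ for $n\in D$. It \emph{predicts} $f$ if $f(n)=\pi_n(f\res n)$ for almost all $n\in D$. Ongay-Valverde and Tveite~\cite{OT} say that $A$ has \emph{evasion degree} if it computes a function that no computable predictor predicts. They show that this class lies between $\NLG$ and $\NCT$.

This class is already a node of Fig.~\ref{fig}. The proof adapts the set-theoretic arguments of Blass~\cite{Blass} and of Brendle and Shelah~\cite{BS} that relate evasion to slaloms.

\begin{proposition}
The following are equivalent for an oracle $A$.
\begin{itemize}
\item[(i)] $A$ is partially traceable.
\item[(ii)] $A$ does not have evasion degree.
\end{itemize}
\end{proposition}

\begin{proof}
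(i) $\Rightarrow$ (ii): Let $g\ge1$ be the bound, and let $f\le_TA$. Partition $\omega$ into consecutive intervals $J_n$ of length $g(n)^2$. Let $\sigma$ be a $(D,g)$-trace for $n\mapsto f\res J_n$; we may assume that $\sigma(n)$ consists of functions on $J_n$. For $n\in D$, find $x_n\in J_n$ that is not the first point of difference of two members of $\sigma(n)$. Members of $\sigma(n)$ that agree below $x_n$ also agree at $x_n$. So we can predict $f(x_n)$ from $f\res x_n$.

(ii) $\Rightarrow$ (i): By Ref.~\cite{OT} we have $A\notin\HI$. Given $f\le_TA$, take a computable $h>f$ and a computable increasing sequence $(d_n)$ with $d_n\ge\prod_{r<n}h(d_r)$. Let $(D,\pi)$ predict $n\mapsto f(d_n)$. For $n\in D$ let
\[
\sigma(d_n)=\{\pi_n(s):s\in\omega^n,\ \forall r<n\ s(r)<h(d_r)\}.
\]
This traces $f$, and $|\sigma(d_n)|\le d_n$.
\end{proof}

Thus Theorem~\ref{thm:main} also locates the evasion degrees exactly. For instance, $G_{10}$ has evasion degree, yet it is low for weak 1-genericity, is not weakly Schnorr engulfing, and computes no bi-immune set.

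\subsection{Final comments}

Almost every oracle is in $\SR\cap\HI$ (see Ref.~\cite{DH}), and hence in $\WME\cap\WSE$. So the next fact shows that almost every oracle separates $\WME\cap\WSE$ from $\WKE$.

\begin{proposition}
The class $\WKE$ is null.
\end{proposition}

\begin{proof}
Suppose not. By the Lebesgue density theorem there are a functional $\Phi$ and a measure $\mu=\lambda(\cdot\mid t)$ with $\mu W>3/4$, where $W$ is the set of $X$ such that $\Phi^X$ is total and each computable real is in almost all $\Phi^X(m)$. We may assume that $\Phi^X(m)$, when defined, is a clopen set of measure at most $4^{-m}$. For each $m$, wait until $\Phi^X(m)$ has converged on a clopen set of $\mu$-measure greater than $3/4$. Let $\Psi^X(m)=\Phi^X(m)$ on that set and $\Psi^X(m)=\emptyset$ elsewhere. For the real $x$ given by Lemma~\ref{lem:average},
\[
\limsup_m\mu\{X\in W:x\in\Phi^X(m)\}\le1/4 .
\]
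By Fatou's lemma $\mu W\le1/4$, a contradiction.
\end{proof}

Each $G_{ij}$ can be chosen to meet any countable family of dense requirements in $\PP_{ij}$. We do not know whether every cut in cases (3) and (4), other than the empty one, is realized by a minimal degree.

\end{document}
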